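\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\LARGE Crosscuts and Rigidity of Branched Circle Packings}
\vspace{2ex}\par
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A univalent circle packing which fills a simply connected domain, together with a
second packing of the same combinatorics in that domain, is a discrete analytic
self-map. Krieg and Wegert proved that such a map fixes all accessible circles if it
fixes the center of an interior circle and preserves one side of a crosscut, provided
that the second packing is univalent. We remove this proviso: the second packing may
overlap itself and branch arbitrarily. We also determine exactly which circles are
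rigid with respect to a maximal crosscut. Both results rest on a discrete form of the
fact that an analytic self-map with two fixed points is the identity.
\end{abstract}

{\bf keywords:}
circle packing, branching, crosscut, Schwarz's lemma, fixed point index

\section{Introduction}\label{sec.Intro}

Circle packings entered complex analysis through Koebe's work on conformal
mapping~\cite{Koebe}. They grew into a discrete function theory after Rodin and
Sullivan~\cite{RodSul} had confirmed Thurston's conjecture that packings approximate
the Riemann map. In this theory, for which Stephenson~\cite{SteBook} is the standard
reference, two packings with the same pattern of tangencies play the role of an
analytic function.

Schwarz's lemma was among the first results to be discretized. We mention
Rodin~\cite{Rodin}, Beardon and Stephenson~\cite{BeaSte}, the branched version of
Dubejko and Stephenson~\cite{DubSte}, and Lodha~\cite{Lodha} for recent work on
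inversive distances. The discrete Schwarz--Pick lemmas compare hyperbolic radii. They
cannot be transplanted to a general domain $G$, because the Riemann map does not
preserve circles. For packings which fill such a domain, uniqueness has instead been
obtained by topological methods, notably by Schramm~\cite{Schramm} and by Krieg and
Wegert~\cite{KW,KW2}.

The continuous model for this paper is the following consequence of Schwarz's lemma.
An analytic map $f:G\to G$ of a simply connected domain $G\ne\C$ is the identity if
it has two fixed points. The same holds if $f$ has a fixed point on one side of a
crosscut and maps the other side into itself \cite[Theorem~1]{KW}.

To state the discrete counterpart, let $\cP=\{D_v\}$ be a univalent packing which
fills $G$, with complex $K$ and vertex set $V$. A crosscut $L$ of $K$ splits $V$ into
\emph{upper} vertices $V^+$ and \emph{lower} vertices $V^-$. Those adjacent to $L$
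form the sets $U^+$ and $U^-$. If the upper disks and the interstices between them are
removed from $G$, the part remaining on the lower side is the \emph{maximal lower
domain} $G_L^-$. Precise definitions follow in Sections~\ref{sec.Pack}
and~\ref{sec.Cuts}. A vertex is \emph{accessible} from an interior vertex $\alpha$ if
the two are joined by an edge path whose intermediate vertices are interior.

\begin{thm}[Krieg and Wegert \cite{KW}]\label{thm.KW}
Let $G$ be bounded and let $\alpha\in V^+$ be an interior vertex. Let
$\cP'=\{D_v'\}$ be a univalent packing for $K$ in $G$ such that $D'_\alpha$ and
$D_\alpha$ are concentric and $D_u'\subset G_L^-$ for all $u\in U^-$. Then $D_v'=D_v$
for all accessible vertices $v$.
\end{thm}

Two questions are left open in~\cite{KW}. The first is whether $\cP'$ has to be
univalent, given that $f$ need not be injective. The second asks for a complete
description of the rigid disks, since examples show that some inaccessible disks are
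rigid as well. To our knowledge neither has been answered. We settle the first, and we
settle the second for maximal crosscuts, which is the setting of
Theorem~\ref{thm.KW}.

Let $\partial V$ be the set of boundary vertices. If an edge $e$ has both endpoints in
$\partial V$ and belongs to a face $t$, then the vertices beyond $e$, on the side of
$t$, form the \emph{lobe} $W(e,t)$. Given $\alpha\in V^+$, we call this lobe
\emph{loose} if it does not contain $\alpha$ and if either $W(e,t)\subset V^+$ or $t$
has a lower vertex. We set
\[
R:=\begin{cases}
\{\alpha\} & \text{if } \alpha\in U^+\cap\partial V,\\
V\setminus\bigcup\,\{W: W \text{ is a loose lobe}\} & \text{otherwise.}
\end{cases}
\]
Finally, a vertex $v$ is \emph{pinned} if $D_v'=D_v$ or if one of these two disks
contains the closure of the other. In particular, $v$ is pinned if they are concentric.

\begin{thm}[Rigidity with Crosscuts]\label{thm.Main}
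Let $\cP$ be a univalent packing for $K$ which fills a simply connected domain
$G\neq\C$, let $L$ be a crosscut of $K$, and let $\alpha$ be any upper vertex.
\begin{itemize}
\itemsep0mm
\item[\rm(i)] Let $\cP'$ be any packing for $K$ in $G$, univalent or not, branched or
not. If $\alpha$ is pinned and $D_u'\subset G_L^-$ for all $u\in U^-$, then $D_v'=D_v$
for all $v\in R$.
\item[\rm(ii)] For every $v\notin R$ there is a univalent packing $\cP'$ for $K$ in $G$
with $D'_\alpha=D_\alpha$, with $D_u'\subset G_L^-$ for all $u\in V^-$, and with
$D'_v\neq D_v$.
\end{itemize}
\end{thm}

Thus $R$ is exactly the set of rigid vertices. It depends neither on $G$ nor on the
geometry of $\cP$, and it is the same for univalent and for branched packings $\cP'$.

If $\alpha$ is interior, a path of interior vertices starting at $\alpha$ cannot lead
into a loose lobe. So $R$ contains all accessible vertices, and (i) contains
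Theorem~\ref{thm.KW}. To visualize $R$ in this case, cut $K$ along all \emph{chords},
that is, interior edges with both endpoints in $\partial V$. The resulting blocks form
a tree. The rigid disks are those of the block of $\alpha$ and of the blocks on the way
from there to $L$. The first block crossed by $L$, if it is not that of $\alpha$, is
included exactly when the face through which it is entered has no lower vertex. This
accounts for the chains of rigid disks observed in the concluding section
of~\cite{KW}.

The main step is a result without crosscuts. We write $I_t$ and $I_t'$ for the
interstices of a face $t$ in $\cP$ and $\cP'$.

\begin{thm}[Two Fixed Points]\label{thm.Two}
Let $\cP$ be a univalent packing for $K$ which fills a simply connected domain
$G\ne\C$, and let $\cP'$ be any packing for $K$ in $G$. Assume that at least two
vertices are pinned. Then $D_v'=D_v$ for every pinned vertex $v$. Every other vertex
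lies in a lobe $W(e,t)$ without pinned vertices such that both endpoints of $e$ are
pinned and $I_t'\subsetneq I_t$.

In particular, if $K$ has no chords, then either $\cP'=\cP$ or the pinned vertices are
precisely the two endpoints of a boundary edge.
\end{thm}

Our method differs from that of~\cite{KW}. It goes back to the fixed point index of He
and Schramm~\cite{HeSch1}. From that paper come the Circle Index Lemma and the
additivity of the index; the use of M\"obius maps on interstices is found
in~\cite{HeSch2}. The view of a boundary correspondence as a monotone path on a torus
is Mishchenko's~\cite{Mish}. Index arguments usually begin by moving one packing into
general position. We cannot do so, since this may push $\cP'$ out of $G$ and would
destroy the coincidences under study. Instead we assign a weight to every coincidence,
and we replace the boundary of $G$ and the crosscut by paths along which only one of
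two corresponding points moves at a time.

\section{Circle Packings}\label{sec.Pack}

\noindent
{\bf Some Geometry}.
Disks are open Euclidean disks, and circles are oriented counterclockwise. Two disks
\emph{touch} if they are disjoint and their closures meet. Throughout, $G\ne\C$ is a
simply connected domain. Hence $G$ contains every point of which it contains a
punctured neighborhood, and for $g\notin G$ the function $\arg(\zeta-g)$ has a
continuous branch on $G$.

For a path $\gamma$ and a point $\zeta\notin\gamma$, let $\Theta_\gamma(\zeta)$ be the
increment of $\arg(\zeta-z)$ as $z$ runs along $\gamma$. This function is continuous
off $\gamma$ and additive in $\gamma$. For closed paths it is $2\pi$ times the winding
number. It drops by $2\pi$ when $\zeta$ crosses a simple arc $\gamma$ from left to
right.
\smallskip

\noindent
{\bf Complexes}.
A \emph{complex} $K$ is a finite oriented simplicial triangulation of a closed disk.
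We write $e(u,v)$ for the edge between $u$ and $v$. The boundary vertices are numbered
$1,\dots,m$ in the positive direction, modulo $m$.

\begin{defn}
Let $e$ be an edge with both endpoints in $\partial V$, and let $t$ be a face
containing $e$. Cutting $K$ along $e$ leaves one or two complexes; the one containing
$t$ is denoted $K(e,t)$. Its vertices, except for the endpoints of $e$, form the
\emph{lobe} $W(e,t)$ with \emph{base} $e$.
\end{defn}

The base is a boundary edge of $K(e,t)$, and all boundary vertices of $K(e,t)$ belong
to $\partial V$.
\smallskip

\noindent
{\bf Circle Packings}.
A \emph{packing} for $K$ is a family of disks $D_v$, $v\in V$, such that the disks of
neighbors touch, and the centers belonging to a positively oriented face form a
positively oriented triangle. It is \emph{univalent} if its disks are pairwise
disjoint. In general no restriction is placed on the angle sums.

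The three disks of a face $t$ enclose the \emph{interstice} $I_t$. Its boundary
consists of three circular \emph{sides}, which meet in cusps at the contact points.
Let $N_t$ be the union of the three disks, the interstice, and the three open sides.
This is a connected open set.

Let $c$ be one of the contact points, and let $\tau$ be the unit tangent at $c$ which
points into $I_t$. Near $c$, the set $N_t$ omits only the closed cusp opposite to $I_t$.
Thus it meets small disks around $c$ in connected sets, and it contains an initial
open segment of every ray from $c$ with direction different from $-\tau$.

\begin{defn}
A packing \emph{lies in} $G$ if $N_t\subset G$ for all faces $t$. A univalent packing
in $G$ \emph{fills} $G$ if all its boundary circles meet $\partial G$.
\end{defn}

In~\cite{KW} the interior of the carrier (the union of the closed disks and the
interstices) is required to lie in $G$, which implies our condition. For a Jordan
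domain both conditions just say that all disks lie in $G$.

Let $c_k$ be the contact point of the boundary disks $D_k$ and $D_{k+1}$, and let
$\tau_k$ be the unit tangent at $c_k$ pointing into the interstice of the face at
$e(k,k+1)$. It is the forward tangent of $\partial D_k$ and the backward tangent of
$\partial D_{k+1}$. The sides on $\partial D_k$ make up the \emph{interior arc}, which
leads from $c_k$ to $c_{k-1}$ and may wind around the circle several times. The
\emph{exterior arc} leads from $c_{k-1}$ to $c_k$ and has an angle in $[0,2\pi)$.

\begin{lem}\label{lem.Contact}
If a packing lies in $G$, then the contact points of all interior edges belong to $G$.
If $c_{k-1}=c_k$, this point belongs to $G$ too.
\end{lem}

\begin{proof}
In both cases two interstices have cusps at the point, with opposite directions. The
two corresponding sets $N_t$ cover a punctured neighborhood of it.
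\end{proof}

Now let $\cP$ be univalent. The segments between the centers of neighbors form a plane
drawing of $K$, in which the triangles do not overlap because they are all positively
oriented. Hence disks and interstices are pairwise disjoint, interior arcs are shorter
than a full circle, and the closed exterior arcs avoid the connected set
$N:=\bigcup_t N_t$.

Assume that $\cP$ fills $G$, and choose points $g_k\in\partial D_k\cap\partial G$. By
Lemma~\ref{lem.Contact}, $g_k$ lies on the closed exterior arc of $D_k$. Let
$\gamma_k^-$ be the part of this arc from $g_k$ to $c_k$, and let $\gamma_k^+$ be the
part of the next exterior arc from $c_k$ to $g_{k+1}$. Their concatenation $\gamma_k$
is a simple arc or a point. Each side of an interstice is traversed by its circle and
by the boundary of the interstice in opposite directions, so that, as chains,
\begin{equation}\label{eq.Chain}
\sum_{k=1}^m\gamma_k=\sum_{v}\partial D_v+\sum_t\partial I_t .
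\end{equation}
The next lemma contains all we need to know about $\partial G$.

\begin{lem}\label{lem.Branch}
There are continuous branches $A_k$ of $\arg(\zeta-g_k)$ on $G$, for $k=1,\dots,m+1$,
such that $A_{m+1}=A_1+2\pi$ and
\[
\Theta_{\gamma_k}=A_{k+1}-A_k \ \text{ on } N,\qquad
\Theta_{\gamma_k}\le A_{k+1}-A_k \ \text{ on } G\setminus\gamma_k .
\]
\end{lem}

\begin{proof}
Choose $A_1$ arbitrarily and define the other branches by the equality on $N$.
Evaluating~\eqref{eq.Chain} at a point of a disk gives $A_{m+1}=A_1+2\pi$.

The function $A_{k+1}-A_k-\Theta_{\gamma_k}$ is locally constant on
$G\setminus\gamma_k$. If $\gamma_k$ does not meet $G$, it vanishes identically.
Otherwise every component of $G\setminus\gamma_k$ has a boundary point
$p\in\gamma_k\cap G$, and $p$ is not an endpoint of $\gamma_k$. The arc divides a small
disk around $p$ into two parts. The left part meets $D_k$ or $D_{k+1}$, so the function
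is $0$ there, and therefore it is $2\pi$ on the right part.
\end{proof}

\section{Crosscuts}\label{sec.Cuts}

The following notions are those of~\cite{KW}.

\begin{defn}
A \emph{crosscut} of $K$ is a sequence $L=(e_0,\dots,e_l)$, $l\geq1$, of distinct edges
such that $e_0$ and $e_l$ are boundary edges, $e_{j-1}$ and $e_j$ belong to a face
$t_j$, and the faces $t_1,\dots,t_l$ are distinct.
\end{defn}

Deleting these edges splits the graph of $K$ into two connected parts, with vertex sets
$V^+$ on the left and $V^-$ on the right. We write $e_j=e(u_j,w_j)$ with $u_j\in V^-$
and $w_j\in V^+$, and we put $U^-:=\{u_0,\dots,u_l\}$ and $U^+:=\{w_0,\dots,w_l\}$. A
face is \emph{upper} if all its vertices are. We number the boundary vertices so that
the upper ones are $1,\dots,n$. Then $e_0=e(n,n+1)$ and $e_l=e(m,1)$.

Let $\cP$ fill $G$, and let $C^+$ be the union of the closed upper disks and the
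interstices of the upper faces. A lower disk, together with its adjacent interstices
and the open sides in between, is a connected subset of $G\setminus C^+$. As $V^-$ is
connected, all these sets lie in one component of $G\setminus C^+$. This component is
the \emph{maximal lower domain} $G_L^-$. In particular, $I_t\subset G_L^-$ whenever $t$
has a lower vertex.

Let $\omega\subset C^+$ be the path from $g_n$ to $g_1$ which follows $\gamma_n^-$,
then the sides of $I_{t_1},\dots,I_{t_l}$ on the upper circles, and finally
$\gamma_m^+$. Up to the choice of its endpoints, this is the \emph{maximal crosscut}. It
changes circles at its \emph{turning points}, the contact points of $D_{w_{j-1}}$ and
$D_{w_j}$ for $w_{j-1}\ne w_j$. There is at least one turning point if $|V^+|\ge2$.

\begin{lem}\label{lem.Omega}
We have $\Theta_\omega=A_1-A_n$ on $G_L^-$.
\end{lem}

\begin{proof}
As chains, $\omega=\sum_{k=n}^m\gamma_k-\sum_{v\in V^-}\partial D_v-\sum_t\partial I_t$,
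where the last sum extends over the faces with a lower vertex. On a lower disk,
Lemma~\ref{lem.Branch} thus gives $\Theta_\omega=A_{m+1}-A_n-2\pi=A_1-A_n$. Both sides
are continuous on the connected set $G_L^-$, and they are congruent modulo $2\pi$.
\end{proof}

\begin{lem}\label{lem.Avoid}
The closure of a disk in $G_L^-$ contains no turning point. The contact point of two
touching disks in $G_L^-$ does not belong to $C^+$.
\end{lem}

\begin{proof}
If two disks touch at $p$, then every disk whose closure contains $p$ meets one of
them. This proves the first assertion, and it shows that the contact point in the
second lies in no closed upper disk. Being in the closure of $G_L^-$, it does not lie
in the interstice of an upper face either.
\end{proof}

\section{Rotation Numbers}\label{sec.Rot}

We need the winding number of a closed path which may pass through the origin. Let $h$
be a path in $\C$ with finitely many zeros, composed of finitely many pieces, each real
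analytic on a closed interval. Between the zeros, $\arg h$ has continuous branches with
finite limits. So every zero has an \emph{incoming} and an \emph{outgoing direction}. A
\emph{jump} at a zero is an angle which turns the first into the second; it is
determined up to multiples of $2\pi$. Once the jumps are chosen, the \emph{rotation} of
$h$ is the sum of the jumps and of the increments of $\arg h$ between the zeros. For a
closed path it is a multiple of $2\pi$.

Most jumps will come from a \emph{bridge}, by which we mean a unit vector $\xi$ opposite
to neither of the two directions. It yields two \emph{bridge angles} in $(-\pi,\pi)$,
from the incoming direction to $\xi$ and from $\xi$ to the outgoing direction, and the
jump is their sum. This jump lies in $(-2\pi,2\pi)$. It is $0$ if the directions agree
and $\pm\pi$ if they are opposite. At an endpoint of a path only one bridge angle is
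present, and we count that one. Rotations are then additive under concatenation and
change sign under reversal. If $h=c-z$, where $z$ runs along a circular arc $\gamma$,
and the bridge is $\xi$, then
\begin{equation}\label{eq.Limit}
\text{rotation of } h=\lim_{\varepsilon\downarrow0}\Theta_\gamma(c+\varepsilon\xi).
\end{equation}

\subsection{Interstices}

\begin{lem}\label{lem.Face}
Let $I$ be an interstice, and let $h\not\equiv0$ be analytic in a connected
neighborhood of $\overline I$. For any choice of bridges, the rotation of $h$ along the
positively oriented boundary of $I$ is non-negative. At a cusp the two bridge angles
cancel, so they may be omitted.
\end{lem}

\begin{proof}
Apply the argument principle after indenting $\partial I$ at the zeros. The increments
of $\arg h$ add up to $2\pi$ times the number of zeros in $I$, plus $\pi$ times the
number of zeros on the open sides, both counted with multiplicity. Zeros at cusps do
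not contribute, since the interior angle is zero. At a zero on an open side the two
directions are equal or opposite, so the jump is at least $-\pi$. At a cusp they are
equal.
\end{proof}

\subsection{Two Different Circles}

A \emph{monotone loop} for the disks $D,D'$ is a closed, piecewise real analytic path
$(z,z')$ in $\partial D\times\partial D'$ with the following properties. On each piece,
each of the points $z,z'$ either rests or moves counterclockwise with positive speed,
they do not both rest, and each makes at least one full turn altogether. The zeros and
the rotation of the loop are those of its \emph{displacement} $h:=z'-z$. If $D\neq D'$,
there are only finitely many zeros.

The next lemma extends the Circle Index Lemma \cite[Lemma~2.2]{HeSch1} to loops with
zeros and with several turns.

\begin{lem}\label{lem.Circle}
Consider a monotone loop for $D\ne D'$. Assume that all jumps are greater than $-2\pi$,
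with at most one exception, which equals $-2\pi$. Then the rotation is non-negative. It
is at least $2\pi$ if one disk contains the closure of the other.
\end{lem}

\begin{proof}
{\bf Case 1.} Neither disk contains the other. Let $o$ lie outside both closed disks.
Applying the map $\zeta\mapsto1/(\zeta-o)$ multiplies $h$ by $-1/((z-o)(z'-o))$, which
does not change the rotation if the jumps are kept. The ratio of the new radii tends to
$0$ or $\infty$ when $o$ approaches one circle away from the other. Since $o$ varies in
a connected set, we can make the radii equal. After a rigid motion the centers are
real, with that of $D$ on the left.

Now $h\in(-\infty,0]$ is possible only if $z$ lies on the open right half of
$\partial D$ and $z'$ on the open left half of $\partial D'$. There the one-sided
derivatives of $\operatorname{Im}h$ are negative. So the principal value of $\arg h$ is
continuous except at finitely many parameters, where it drops from some $a$ to some
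$b<a$. If $h\neq0$ there, then $b-a=-2\pi$, while the true argument does not change. At
a zero we have $0<a<\pi$ and $-\pi<b<0$. The jump is congruent to $b-a$ and at least
$-2\pi$, hence it is at least $b-a$. As the total change of the principal value is zero,
the rotation is non-negative.
\smallskip

{\bf Case 2.} One disk contains the other. Exchanging $z$ and $z'$ does not affect the
rotation, so let $D'\subset D$. Let $\nu\ge1$ be the number of turns of $z$, and let
$\varphi\in[-\pi/2,\pi/2]$ be the angle from the inner normal of $D$ at $z$ to $h$. Then
the rotation equals $2\pi\nu+2\pi\sum q$, where each zero contributes the integer $q$
defined by
\[
2\pi q=\text{jump}-(\varphi_{\rm out}-\varphi_{\rm in}).
\]
If $\overline{D'}\subset D$ there are no zeros, and we are done. Otherwise the circles
have a single common point $p$. The parameters with $z=p$ form $\nu$ intervals, which
may degenerate to points, and it suffices to show that $\sum q\ge-1$ on each of them.

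We always have $2\pi q\ge-3\pi$, so $q\geq -1$. This settles a degenerate interval. In a
non-degenerate one, $z$ rests on at least one side of each zero, so that
$\varphi_{\rm in}=\pi/2$ or $\varphi_{\rm out}=-\pi/2$. Then
$\varphi_{\rm out}\le\varphi_{\rm in}$, and $q\ge0$ except possibly at the exceptional
zero.
\end{proof}

\subsection{Two Equal Circles}

If $D=D'$ has radius $r$, we describe $z$ and $z'$ by continuous polar angles $\theta$
and $\theta'$. With $d:=\theta'-\theta$ we have
\begin{equation}\label{eq.Equal}
h=2r\sin(d/2)\;\mathrm{i}\,\mathrm{e}^{\mathrm{i}(\theta+\theta')/2}.
\end{equation}
So between the zeros $\arg h$ has the same increments as $(\theta+\theta')/2$. At an
isolated zero both directions are tangent to the circle. We call the zero \emph{rising}
if $d$ passes through a multiple of $2\pi$ from below, so that the direction changes
from backward to forward. We call it \emph{falling} if $d$ passes from above. At all
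other isolated zeros the two directions agree.

A bridge pointing out of $D$ gives the jump $\pi$ at a rising zero and $-\pi$ at a
falling one. For a bridge pointing into $D$ the signs are reversed. Note that
\emph{a zero is not rising if $z'$ rests on one side of it}.

\section{Structure of the Coincidence Set}\label{sec.Struct}

In this section $\cP$ fills $G$, and $\cP'$ is any packing for $K$ in $G$. Objects
belonging to $\cP'$ carry a prime. The pinned vertices form the two sets
\[
Z:=\{v: D'_v=D_v\},\qquad
Y:=\{v:\overline{D'_v}\subset D_v \text{ or } \overline{D_v}\subset D_v'\}.
\]
An edge or a face is \emph{fixed} if all its vertices belong to $Z$.

\subsection{The Loop of a Vertex}

For a face $t$, let $M_t$ be the M\"obius transformation which sends its three contact
points in $\cP$ to those in $\cP'$. It maps the inscribed disk of the triangle of
centers onto its counterpart. The three circles of $t$ are orthogonal to the boundary of
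this disk, so $M_t$ also maps the three disks and the interstice onto their
counterparts. It is the identity if and only if $t$ is fixed.

We attach to each vertex $v$ a monotone loop $\lambda_v$ for $D_v,D_v'$. For every face
$t$ at $v$ it has an \emph{inner piece} $(z,M_t(z))$, where $z$ runs along the side of
$I_t$ on $\partial D_v$. These pieces fit together at the contact points. For a boundary
vertex $k$ the loop is closed by three \emph{outer pieces}, any of which may have length
zero:
\begin{itemize}
\itemsep0mm
\item[(a)] $z$ runs along $\gamma_{k-1}^+$ while $z'$ rests at $c'_{k-1}$;
\item[(b)] $z$ rests at $g_k$ while $z'$ runs along the exterior arc of $D_k'$;
\item[(c)] $z$ runs along $\gamma_k^-$ while $z'$ rests at $c_k'$.
\end{itemize}
In each loop $z$ makes exactly one turn. The \emph{weight} $\kappa_v$ is the sum of the
rotations of the pieces of $\lambda_v$, computed according to the following rules.

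\begin{itemize}
\item[(R1)] The inner pieces of a fixed face, on which $h\equiv0$, receive the angle of
their arc as rotation. At the contact point of a fixed edge, the bridge angles of all
inner pieces are omitted.

\item[(R2)] If the boundary edge $e(k,k+1)$ is fixed, let $\xi_k:=\tau_k'$. Otherwise
$\xi_k$ is obtained by turning $\tau_k'$ through a small angle $\delta>0$, into $D_k'$
if $k\in Z$ and into $D'_{k+1}$ if $k\notin Z$. The vector $\xi_k$ is the bridge at all
zeros of the two pieces on which $z'$ rests at $c_k'$. If the edge is not fixed and
$c_k=c'_k$, it is also the bridge for the inner pieces at this contact point. The point
$b_k:=c_k'+\varepsilon\xi_k$ lies in $G\setminus\gamma_k$ for small $\varepsilon>0$.
Piece (b) receives the rotation
\[
\lim_{\varepsilon\downarrow0}\big(A_k(b_k)-A_k(b_{k-1})\big).
\]

\item[(R3)] Any remaining zero on the loop of a vertex $v\in Z$ gets a bridge which
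points out of $D_v$ if the zero is rising, and into $D_v$ otherwise. All other zeros
get arbitrary bridges. A zero at the contact point of an edge gets the same bridge in
the loops of both endpoints.
\end{itemize}

There is no conflict in (R3), because at most one endpoint of such an edge belongs to
$Z$. For small $\delta$ the vectors $\xi_k$ are indeed bridges, since only finitely many
directions have to be avoided. At a fixed edge the pieces of types (a) and (c) have the
limit direction $\tau_k'=\xi_k$, so that their bridge angles vanish.

Let us examine the value given to piece (b). The branch $A_k$ extends continuously from
$D_k'$ to $\overline{D'_k}\setminus\{g_k\}$. By the description of $N_t'$ near a contact
point, $b_{k-1}$ and $b_k$ can be joined to $D_k'$ by short paths in $G$. So the value is
the increment of $\arg h$ along (b), plus a correction if (b) contains a zero. By
Lemma~\ref{lem.Contact} there is at most one such zero. We call it the \emph{special
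zero} of $\lambda_k$.

If the special zero is interior to (b), the correction is $-\pi$, the angle from the
backward to the forward tangent through $D'_k$. If it is an endpoint of (b), the
correction takes the place of a bridge angle. It is the angle between the limit
direction on (b) and $\xi_{k-1}$ or $\xi_k$, again measured through $D_k'$. Thus it
equals $-\pi$ at a fixed edge and $-\pi\pm\delta$ otherwise, and it is the ordinary
bridge angle if the bridge points into $D_k'$. At an edge which is not fixed, the whole
jump is therefore greater than $-2\pi-\delta$. Its residue modulo $2\pi$ does not depend
on $\delta$. We take $\delta$ so small that \emph{this jump is at least $-2\pi$}.

\subsection{Estimates for the Weights}

\begin{lem}\label{lem.Weight}
The weights satisfy the following inequalities.
\begin{itemize}
\itemsep0mm
\item[\rm(i)] $\kappa_v\ge0$ if $v\notin Z$, and $\kappa_v\ge2\pi$ if $v\in Y$.
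\item[\rm(ii)] $\kappa_v\ge2\pi$ if $v\in Z\setminus\partial V$, and $\kappa_v\ge\pi$ if
$v\in Z\cap\partial V$.
\item[\rm(iii)] $\kappa_v\ge2\pi$ if $v\in Z$ has no neighbor in $Z$.
\end{itemize}
\end{lem}

\begin{proof}
(i) No edge at $v$ is fixed, so every zero carries a jump. Except at the special zero,
the jumps come from bridges. Hence Lemma~\ref{lem.Circle} applies.

(ii) By~\eqref{eq.Equal} and (R1), the weight is half the total increase of
$\theta+\theta'$, which gives at least $2\pi$, plus the angles added at the zeros. The
jumps chosen in (R3) are non-negative. Fixed edges add nothing, except at the special
zero. For an edge at $v$ which is not fixed, the bridge from (R2) points into $D_v$. A
non-special zero with this bridge belongs to piece (a) or (c), so it is not rising and
its jump is non-negative. Finally, the special zero contributes $-\pi$ if it is interior
to (b) or belongs to a fixed edge. Otherwise its jump comes from an inward bridge and is
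at least $-\pi$.

(iii) Here every zero carries a jump, so $\kappa_v$ is a multiple of $2\pi$. It is
positive by (ii).
\end{proof}

\begin{lem}\label{lem.Sum}
If $f$ is the number of fixed faces, then $\sum_{v\in V}\kappa_v\le2\pi+\pi f$.
\end{lem}

\begin{proof}
The three inner pieces of a face $t$ run along $\partial I_t$ in the negative direction.
If $t$ is not fixed, their rotations have a non-positive sum, by Lemma~\ref{lem.Face}
for $h(z)=M_t(z)-z$. If $t$ is fixed, the sum is $\pi$, the angle sum of the triangle of
centers. By~\eqref{eq.Limit} and (R2), the outer pieces contribute the limit of
\[
\sum_{k=1}^m\big(\Theta_{\gamma_k}(b_k)+A_k(b_k)-A_k(b_{k-1})\big),
\]
where $b_0=b_m$. By Lemma~\ref{lem.Branch} this is at most
\[
\sum_{k=1}^m\big(A_{k+1}(b_k)-A_k(b_{k-1})\big)=A_{m+1}(b_m)-A_1(b_m)=2\pi. \qedhere
\]
\end{proof}

\subsection{Lobes}

The rest of the argument is mostly combinatorial.

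\begin{lem}\label{lem.Euler}
Let $C\subset V$ span a connected subgraph, let $|C|\ge2$, and let $f_C$ be the number of
faces with all vertices in $C$. Then
\[
2|C|-|C\cap\partial V|-f_C\ge2 .
\]
If equality holds, every vertex of $V\setminus C$ lies in a lobe which is disjoint from
$C$ and whose base has both endpoints in $C$.
\end{lem}

\begin{proof}
Draw $K$ in the plane, and consider the subgraph spanned by $C$, which has $a$ edges,
say. Let $\ell$ be the length of the boundary walk of its unbounded region. Let
$\ell_1,\dots,\ell_r\ge3$ be the lengths for those bounded regions which are not faces
of $K$. From $|C|-a+f_C+r=1$ and $2a=3f_C+\ell+\sum\ell_i$ we get
\[
2|C|-f_C=2+\ell+\sum_{i=1}^r(\ell_i-2).
\]
Every vertex of $C\cap\partial V$ occurs in the outer walk, so
$\ell\ge|C\cap\partial V|$, and the inequality follows.

In the case of equality $r=0$, and the outer walk consists of distinct boundary vertices
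of $K$. So it is either one edge traversed twice, or a simple polygon which encloses
only vertices of $C$. The other vertices lie in the lobes on the outer sides of its
edges.
\end{proof}

\begin{lem}\label{lem.Retract}
Let $Z=\{k,k+1\}$ consist of the endpoints of a boundary edge with face $t$. Then, on
both inner pieces of $t$ which end at $c_k$, the displacement has the limit direction
$-\tau_k$ there. Moreover $I'_t\subsetneq I_t$.
\end{lem}

\begin{proof}
The map $M_t$ is not the identity and preserves $D_k$ and $D_{k+1}$. The limit direction
of $M_t(z)-z$ at the cusp $c_k$ is the same on both sides, and it is $\pm\tau_k$
by~\eqref{eq.Equal}. Suppose that it is $\tau_k=\xi_k$. Then the bridge angle omitted
from $\lambda_k$ by (R1) is zero, so $\kappa_k$ is a multiple of $2\pi$.
Lemma~\ref{lem.Weight} now gives $\kappa_k\geq2\pi$ and $\sum\kappa_v\ge3\pi$. Since no
face is fixed, this contradicts Lemma~\ref{lem.Sum}.

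So $M_t$ moves the points of $I_t$ near $c_k$ towards $c_k$. After sending $c_k$ to
infinity, $D_k$ and $D_{k+1}$ are half-planes, and $I_t$ is one end of the strip between
them. The map $M_t$ becomes a translation towards that end, which proves
$I_t'\subsetneq I_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Two}]
Let $C$ be a connected component of the subgraph spanned by $Z$. Then
\[
\sum_{v\in C}\kappa_v-\pi f_C\ge2\pi .
\]
For $|C|=1$ this is Lemma~\ref{lem.Weight}\,(iii), and for $|C|\geq2$ it follows from
Lemma~\ref{lem.Weight}\,(ii) and Lemma~\ref{lem.Euler}. Each vertex of $Y$ has weight at
least $2\pi$ too, and all other weights are non-negative. By Lemma~\ref{lem.Sum}, the
number of components of $Z$ plus the number of vertices in $Y$ is at most one.

As at least two vertices are pinned, $Y$ is empty, $Z$ is connected, and equality holds
in Lemma~\ref{lem.Euler} for $C=Z$. So every vertex outside $Z$ lies in a lobe $W(e,t)$
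which is disjoint from $Z$ and has a fixed base. The restriction of $\cP$ to $K(e,t)$
still fills $G$, and Lemma~\ref{lem.Retract} for this complex gives
$I_t'\subsetneq I_t$. If $K$ has no chords, $e$ must be a boundary edge, and then $Z$
consists of its endpoints.
\end{proof}

\section{Proof of the Main Theorem}\label{sec.Proof}

The idea is that an invariant lower domain uses up the whole term $2\pi$ in
Lemma~\ref{lem.Sum}, so that nothing is left for the upper vertices. Thanks to
Theorem~\ref{thm.Two}, we need this only in three simple situations.

\subsection{Loops Along the Crosscut}

\begin{lem}\label{lem.Cut}
Let $\cP$ fill $G$, let $\cP'$ lie in $G$, and let $L$ be a crosscut with
$D_u'\subset G_L^-$ for all $u\in U^-$. Then none of the following can occur:
\begin{itemize}
\itemsep0mm
\item[\rm(I)] $Z$ is empty, and $Y$ contains an upper vertex
$\alpha\notin U^+\cap\partial V$;
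\item[\rm(II)] $Z$ consists of a single upper vertex $\alpha\notin U^+\cap\partial V$;
\item[\rm(III)] $Z=\{k,k+1\}$ consists of the endpoints of a boundary edge whose face is
upper.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that one of these cases occurs. Then $|V^+|\ge2$, so $\omega$ has a turning
point. No face is fixed, and no edge of $t_1,\dots,t_l$ is fixed.
\smallskip

{\bf Step 1. Modified loops.}
If $t_j$ has two upper vertices, let $p_j$ be their contact point, a turning point of
$\omega$. For the indices $j\geq1$ before the first such face, let $p_j$ be the first
turning point. For the remaining $j\le l$ let $p_j:=p_{j-1}$. Put $p_0:=g_n$ and
$p_{l+1}:=g_1$. These positions cut $\omega$ into consecutive arcs
$\omega_0,\dots,\omega_l$, some possibly of length zero, where $\omega_j$ leads from
$p_j$ to $p_{j+1}$ on $\partial D_{w_j}$. Let $y_j$ be the contact point of $e_j$ in
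$\cP'$.

We change the loops of the vertices in $U^+$. Each inner piece of a face $t_j$ is
replaced by a \emph{crossing piece}, on which $z$ rests at $p_j$ while $z'$ runs along
the same side of $I'_{t_j}$ as before. At the edge $e_j$ we insert a \emph{connecting
piece}, on which $z$ runs along $\omega_j$ while $z'$ rests at $y_j$. For $j=0$ it
replaces piece (c) of the vertex $n$, and for $j=l$ it replaces piece (a) of the vertex
$1$. The new loops are again monotone, and $z$ still makes one turn.

The zeros on the $j$-th connecting piece are bridged by a vector $\eta_j$ which points
from $y_j$ into $D'_{u_j}$. For $j=0$ and $j=l$ we obtain $\eta_j$ by turning $\tau_n'$
and $\tau'_m$, respectively, through the angle $\delta$ into the lower disk, and we use
these vectors as $\xi_n$ and $\xi_m$ in (R2). The points $a_j:=y_j+\varepsilon\eta_j$
then lie in $G_L^-$, and $a_0=b_n$, $a_l=b_m$. By Lemma~\ref{lem.Avoid}, no $y_j$ is a
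turning point, so there is no zero where a crossing piece meets an edge of $L$. Crossing
pieces are treated like inner pieces in (R2) and (R3).

Denote the resulting weights of the upper vertices by $\tilde\kappa_v$. The proof of
Lemma~\ref{lem.Weight}\,(i) applies to them without change, and so does the whole of
that lemma for vertices outside $U^+$.
\smallskip

{\bf Step 2. The sum of the weights.}
We claim that
\begin{equation}\label{eq.Upper}
\sum_{v\in V^+}\tilde\kappa_v\le0 .
\end{equation}
Define functions on $G_L^-$ by $B_0:=A_n$ and $B_{j+1}:=B_j+\Theta_{\omega_j}$. Then
$B_j$ is a continuous branch of $\arg(\zeta-p_j)$, and $B_{l+1}=A_1$ by
Lemma~\ref{lem.Omega}. In the following estimates the limit $\varepsilon\downarrow0$ is
understood. By~\eqref{eq.Limit}, the $j$-th connecting piece has the rotation
$B_{j+1}(a_j)-B_j(a_j)$.

The sides of $I'_{t_j}$ on the lower circles form a path from $y_{j-1}$ to $y_j$, which
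avoids $p_j$ by Lemma~\ref{lem.Avoid}. This path is a uniform limit of paths in $G_L^-$
from $a_{j-1}$ to $a_j$. Indeed, we can push it into the lower disks. If there are two
of them, we pass from one to the other through $N'_{t_j}$ near their contact point,
which has positive distance from $C^+$ by Lemma~\ref{lem.Avoid}. Hence the increment of
$\arg(z'-p_j)$ along the path is $B_j(a_j)-B_j(a_{j-1})$. The path, followed by the
reversed crossing pieces of $t_j$, is the positively oriented boundary of $I'_{t_j}$.
Lemma~\ref{lem.Face} for $h(z')=z'-p_j$ shows that these crossing pieces have total
rotation at most $B_j(a_j)-B_j(a_{j-1})$.

All connecting and crossing pieces together therefore contribute at most
\[
B_{l+1}(a_l)-B_0(a_0)=A_1(b_m)-A_n(b_n).
\]
As in Lemma~\ref{lem.Sum}, the inner pieces of the upper faces contribute at most $0$,
and the remaining outer pieces contribute
\[
\sum_{i=1}^{n-1}\Theta_{\gamma_i}(b_i)+\sum_{i=1}^n\big(A_i(b_i)-A_i(b_{i-1})\big)
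\le A_n(b_n)-A_1(b_m).
\]
Adding up, we obtain~\eqref{eq.Upper}.
\smallskip

{\bf Step 3. The three cases.}
Upper vertices outside $Z$ have non-negative weight. To contradict~\eqref{eq.Upper} it
remains to find a positive contribution. In Case~(I) we have
$\tilde\kappa_\alpha\ge2\pi$ by Lemma~\ref{lem.Weight}\,(i).

For a vertex in $Z$, a rising zero cannot lie on a piece where $z'$ rests. So every
non-special rising zero is governed by (R3) and has the jump $\pi$. A non-special
falling zero has a jump of at least $-\pi$.

Consider Case~(II). If $\alpha$ is a boundary vertex, then $\alpha\notin U^+$, and
Lemma~\ref{lem.Weight}\,(iii) gives $\tilde\kappa_\alpha\geq2\pi$. If $\alpha$ is
interior, there is no special zero. The total increase of $d$ along the loop is
non-negative, so there are at least as many rising zeros as falling ones. Hence the sum
of the jumps is non-negative, and $\tilde\kappa_\alpha\ge2\pi$ by~\eqref{eq.Equal}.

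In Case~(III), follow the loop of $k$ from $c_k$, starting with $d=0$. The first piece is
an unmodified inner piece, and by Lemma~\ref{lem.Retract} it begins with $d<0$. The
point $g_k$ lies on $\partial D_k'$ but not on the open interior arc, which is contained
in $G$. So the loop has a special zero. Up to this zero $\theta$ has increased by at
most $2\pi$, and $\theta'$ has increased strictly. Hence $d>-2\pi$ there, which means
$d\ge0$. We distinguish two possibilities.
\begin{itemize}
\itemsep0mm
\item If $d$ reaches its value at the special zero from below, then the preceding zeros
include at least as many rising as falling ones. The incoming direction is the backward
tangent, so the special zero contributes $-\pi$.
\item If $d$ reaches it from above, then the rising zeros outnumber the falling ones by
at least one, and the special zero contributes at least $-2\pi$.
\end{itemize}
After the special zero there is no further zero except possibly the end of the loop at
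$c_k$, where nothing is added. In both cases~\eqref{eq.Equal} gives
$\tilde\kappa_k\ge2\pi-\pi=\pi$. The same argument applies to the loop of $k+1$,
traversed backwards in the reflected plane; this operation preserves monotonicity,
rotations, and rising zeros. Thus $\tilde\kappa_{k+1}\ge\pi$ as well, which
contradicts~\eqref{eq.Upper}.
\end{proof}

\subsection{Rigid Disks}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,{\rm(i)}]
First let $\alpha\in U^+\cap\partial V$. The inclusion
$\overline{D_\alpha}\subset D'_\alpha$ is impossible, because $\partial D_\alpha$ meets
$\partial G$. So is $\overline{D'_\alpha}\subset D_\alpha$, because $D'_\alpha$ touches a
disk in $G_L^-$. Since $\alpha$ is pinned, $D'_\alpha=D_\alpha$, as asserted.

Now let $\alpha\notin U^+\cap\partial V$. By Cases (I) and (II) of Lemma~\ref{lem.Cut},
$\alpha$ cannot be the only pinned vertex. So Theorem~\ref{thm.Two} applies. If
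$D_v'\ne D_v$, then $v$ lies in a lobe $W=W(e,t)$ with a fixed base and without pinned
vertices. In particular $\alpha\notin W$. We show that $W$ is loose, so that $v\notin R$.

If it is not, then $t$ is an upper face and $W$ contains a lower vertex. The connected
set $V^-$ avoids the endpoints of $e$, so it lies entirely in $W$. Hence $L$ is a
crosscut of $K(e,t)$. The restriction of $\cP$ to this complex fills $G$, and its
maximal lower domain contains $G_L^-$. The restricted packings are thus in Case~(III) of
Lemma~\ref{lem.Cut}, which is impossible.
\end{proof}

\subsection{Flexible Disks}

\begin{lem}\label{lem.Push}
Let $\cP$ be a univalent packing in $G$.
\begin{itemize}
\itemsep0mm
\item[\rm(i)] For every lobe $W=W(e,t)$ there is a univalent packing $\cP'$ in $G$ with
$D_v'=D_v$ for $v\notin W$ and $D_v'\subset I_t$ for $v\in W$.
\item[\rm(ii)] For every boundary vertex $\alpha$ and every face $t$ at $\alpha$ there is
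a univalent packing $\cP'$ in $G$ with $D'_\alpha=D_\alpha$ and $D_v'\subset I_t$ for
$v\ne\alpha$.
\end{itemize}
In both cases the carrier of $\cP'$ is contained in that of $\cP$.
\end{lem}

\begin{proof}
(i) Send the contact point of $e$ to infinity. The two disks of $e$ become half-planes,
and $I_t$ becomes one end of the strip between them. The disks of $W$ and the
interstices of $K(e,t)$ other than $I_t$ form a bounded subset of the strip. A long
translation towards that end moves them into $I_t$, and it maps $I_t$ into itself. Apply
it to the disks of $W$.

(ii) Choose $p$ on the open side of $I_t$ on $\partial D_\alpha$. Choose $q$ on the open
exterior arc of $D_\alpha$ and on no other circle. Let $S$ be a hyperbolic M\"obius
transformation which preserves $D_\alpha$, with attracting fixed point $p$ and repelling
fixed point $q$. The closures of the other disks and of all interstices avoid $q$. So a
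high iterate of $S$ maps these disks and interstices into a small neighborhood of $p$
outside $D_\alpha$, and hence into $I_t$. Apply this iterate to $\cP$.

In both constructions tangencies and orientations are preserved, and the new set $N_s'$
of every affected face $s$ is contained in $N_t$. The disks remain disjoint because
$I_t$ meets no disk of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Main}\,{\rm(ii)}]
If $\alpha\in U^+\cap\partial V$, some face $t$ at $\alpha$ has a lower vertex. Then
$I_t\subset G_L^-$, and Lemma~\ref{lem.Push}\,(ii) gives the required packing.

Otherwise $v$ lies in a loose lobe $W(e,t)$, and we use Lemma~\ref{lem.Push}\,(i). The
disk $D_v$ is moved and $D_\alpha$ is not. If $W(e,t)\subset V^+$, no lower disk is
moved. If $t$ has a lower vertex, all moved disks lie in $I_t\subset G_L^-$.
\end{proof}

\section{Concluding Remarks}\label{sec.Remarks}

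Theorem~\ref{thm.Two} is sharp as well. Take pairwise disjoint lobes, none of which
contains an endpoint of one of the bases. Applying Lemma~\ref{lem.Push}\,(i) to each of
them, we get a univalent packing whose coincidence set $Z$ is the complement of their
union. By Theorem~\ref{thm.Two} and its proof, these are all the coincidence sets with at
least two elements.

The uniqueness theorem for discrete conformal mappings in \cite[Theorem~3]{KW} also holds
without univalence of the range packing.

\begin{thm}\label{thm.Conf}
Let $\cP$ fill $G$, and let $\cP'$ be any packing for $K$ in $G$. Assume that
$D'_\alpha$ and $D_\alpha$ are concentric for an interior vertex $\alpha$, and that
$D'_\beta\subset D_\beta$ for a boundary vertex $\beta$. Then $D'_v=D_v$ for all vertices
$v$ accessible from $\alpha$. If $K$ has no chords, then $\cP'=\cP$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm.Main}\,(i) to the crosscut formed by the edges at $\beta$, with
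$V^-=\{\beta\}$. If $K$ has no chords, every lobe contains $\alpha$, so $R=V$.
\end{proof}

If $\cP'$ is univalent and fills $G$ too, Lemma~\ref{lem.Retract} can be applied to
$K(e,t)$ with the two packings exchanged. The two strict inclusions of the interstices
contradict each other. So in this case two pinned vertices force $\cP'=\cP$, whatever the
complex. This recovers the complete rigidity of domain-filling packings announced in the
concluding section of~\cite{KW}.

Finally, we point out what is not determined here. If the maximal crosscut is replaced by
another geometric crosscut for $L$, the lower domain shrinks. Part (i) of
Theorem~\ref{thm.Main} remains true, but more disks may become rigid. For example, let
$K$ have the two faces $\alpha uv$ and $uvx$, let $G$ be the unit disk, and let
$V^-=\{x\}$. Then $R=\{\alpha,u,v\}$. For the polygonal crosscut of~\cite{KW}, which
follows the common tangents, a disk in the lower domain can touch $D_u$ and $D_v$ only
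where $D_x$ does, so $D_x$ is rigid as well. For non-maximal crosscuts the rigid set thus
depends on the curve, and $R$ is the largest set which is rigid for all of them.

\section*{Glossary}

\begin{tabbing}\hspace*{30mm}\=\kill
$A_k$ \> branch of $\arg(\zeta-g_k)$ on $G$; Lemma~\ref{lem.Branch}\\
$c_k,\ \tau_k$ \> contact point of $D_k$ and $D_{k+1}$, tangent into the interstice\\
$g_k,\ \gamma_k$ \> point of $\partial D_k\cap\partial G$, arc from $g_k$ to $g_{k+1}$\\
$G_L^-,\ \omega$ \> maximal lower domain, maximal crosscut\\
$I_t,\ N_t$ \> interstice of $t$, its union with the three disks and open sides\\
$\kappa_v,\ \lambda_v$ \> weight and loop of the vertex $v$\\
$R$ \> set of rigid vertices\\
$\Theta_\gamma(\zeta)$ \> increment of $\arg(\zeta-z)$ along $\gamma$\\
$U^\pm,\ V^\pm$ \> upper and lower neighbors of $L$, upper and lower vertices\\
$W(e,t)$ \> lobe with base $e$ on the side of the face $t$\\
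$\xi_k,\ b_k$ \> bridge at a boundary edge, shifted contact point\\
$Y,\ Z$ \> vertices with strictly nested disks, with equal disks
\end{tabbing}

\end{document}
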